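\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cE{{\mathcal E}}
\def\lcm{\operatorname{lcm}}

\begin{document}
\title{Gauss congruences of arbitrary order\\ for binomial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\small\tableofcontents}

\section{Introduction}

A sequence of integers $(A_n)_{n\ge1}$ satisfies the \emph{Gauss congruences of order $s$} if
\[ A_{mp^r}\equiv A_{mp^{r-1}} \pmod{p^{sr}} \]
for all primes $p$ and all $m,r\ge1$. Equivalently, its generating series has a Lambert expansion
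\[ f(t)=\sum_{n\ge1}A_nt^n=\sum_{n\ge1}N_n\,\frac{n^st^n}{1-t^n}
\qquad\text{with } N_n\in\Z . \]
Order $1$ is common, since it holds whenever $A_n$ counts the fixed points of the $n$-th iterate of a map \cite{PW}. Orders $2$ and $3$ express the integrality of instanton numbers in mirror symmetry (\cite{KSV}, \cite{SVW}).

One can reach any order by prescribing the $N_n$. The condition becomes restrictive when $f$ is also required to be \emph{holonomic}, that is, to satisfy a linear differential equation over $\Q(t)$. At the primes $p\ge5$, the binomial coefficients $\binom{an}{bn}$ have order $3$ by the theorem of Jacobsthal and Kazandzidis \cite{Ka}. So do the Ap\'ery numbers $\sum_k\binom nk^2\binom{n+k}k^2$ (\cite{Ge}, \cite{Co}) and several similar sums \cite{OSS}. Constant sequences have every order, but a rational series of order at least $2$ has periodic coefficients \cite{Mu}. Almkvist and Zudilin \cite{AZ} studied these sequences under the name \emph{$s$-realizable}, and the following question goes back to their paper.
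\begin{quote}
\emph{Can a holonomic series that is not rational satisfy the Gauss congruences of order greater than $3$? Is there any bound on the order?}
\end{quote}
The published examples that we know of stop at order $3$.

We show that there is no bound. For every $s$ we construct positive integers
\[ A_n=\sum_{k=0}^{n-1}F(n,k), \]
where $F(n,k)$ is a constant times a power of $4$ times a product of binomial coefficients, such that every $N_n$ is a positive integer (Theorem \ref{main}). The series $f$ is the diagonal of a rational function, hence holonomic, and it is not rational. No prime is excluded. We also show that every odd $s\ge3$ is the exact order of a transcendental hypergeometric series with integer coefficients (Theorem \ref{hyper}). In that case the sequence is supported on the odd integers.

The bound $3$ does hold for integral factorial ratios $\prod_a(an)!^{e_a}$. The obstructions to higher congruences are the odd power sums $\sum_a e_aa^j$, and integrality forces them to be positive (Corollary \ref{landau}). They therefore cannot cancel in a product. We get around this by evaluating factorials at half-integers. The sequence behind Morley's congruence \cite{Mo},
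\[ (-1)^{(m-1)/2}\,4^{-m}\binom{m-1}{(m-1)/2}\qquad(m\text{ odd}), \]
is integral away from $2$, and its power sums are negative. A convexity argument then lets us prescribe finitely many power sums, up to a common factor, while removing the denominators at $2$ (Proposition \ref{key}). To obtain a sequence supported on all $n$, we evaluate these quotients at linear forms that take odd values, and sum over the decompositions of $2n$ into two odd parts.

Several ingredients are known. Robert and Zuber \cite{RZ} derived the congruences of Kazandzidis from the expansion of the $p$-adic Gamma function. Splitting a binomial sum according to whether $p$ divides the index is the usual method for Ap\'ery-like numbers (\cite{Ge}, \cite{Co}, \cite{OSS}). Factorial ratios with half-integer arguments, including the one in \eqref{zblock}, appear in Bala's contributions to \cite{OEIS}. The closest result of unbounded order that we know is due to Aidagulov and Alekseyev \cite{AA}. They found linear combinations of the numbers $\binom{jp-1}{p-1}$ that are divisible by arbitrarily high powers of $p$, which is a statement at the single index $n=p$.

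We do not decide whether the order is bounded in two narrower classes: algebraic series, and constant terms of the powers of a Laurent polynomial.

Here is the plan. In \S\ref{prelim} we recall the facts we need about Gauss congruences and the $p$-adic Gamma function. In \S\ref{quot} we compute the order of a quotient of double factorials, and in \S\ref{constr} we construct integral quotients with prescribed power sums. The main theorem is proved in \S\ref{sums}. In \S\ref{appl} we treat hypergeometric series and give explicit examples.

\section{Preliminaries}\label{prelim}

We write $v_p$ for the $p$-adic valuation. For an odd integer $m$ we put $\chi(m):=(-1)^{(m-1)/2}$. For $s\ge1$ we put
\[ C_s:=\lcm(1,2,\dots,s)^2 . \]

\subsection{Gauss congruences}

Let $(A_n)_{n\ge1}$ be a sequence of integers. Its Gauss congruences of order $s$ can be written as
\begin{equation}\label{gauss}
v_p(A_n-A_{n/p})\ge s\,v_p(n)\qquad\text{for all $n$ and all primes $p\mid n$}.
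\end{equation}
Put $c_n:=\sum_{d\mid n}\mu(n/d)A_d$, so that $\sum A_nt^n=\sum c_nt^n/(1-t^n)$.

\begin{lem}\label{lambert}
The condition \eqref{gauss} holds if and only if $n^s\mid c_n$ for all $n$.
\end{lem}
\begin{proof}
For $p\nmid m$ and $r\ge1$ we have $A_{mp^r}-A_{mp^{r-1}}=\sum_{d\mid m}c_{dp^r}$. By M\"obius inversion in $m$, the left side is divisible by $p^{sr}$ for all such $m$ if and only if $c_{mp^r}$ is.
\end{proof}

\subsection{The $p$-adic Gamma function}

Let $p$ be an odd prime, and let $\Gamma_p:\Z_p\to\Z_p^\times$ be Morita's Gamma function. We use the following facts (\cite{Ro}, Chapter 7, \S1). One has $\Gamma_p(0)=1$, $\Gamma_p(1/2)^2=-\chi(p)$, and
\begin{equation}\label{feq}
\Gamma_p(x+1)=\begin{cases}-x\,\Gamma_p(x)&(x\in\Z_p^\times),\\
-\Gamma_p(x)&(x\in p\Z_p).\end{cases}
\end{equation}
For $x\in p\Z_p$ one has $\Gamma_p(x)\in1+p\Z_p$ and a convergent expansion
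\begin{equation}\label{expansion}
\log\Gamma_p(x)=\sum_{j\ge1,\ j\text{ odd}}\gamma_j\,x^j .
\end{equation}
For $j\ge3$ the coefficients are given by Volkenborn integrals:
\[ \gamma_j=-\frac{I_j}{j(j-1)},\qquad
I_j:=\lim_{n\to\infty}\ p^{-n}\sum_{0<x<p^n,\ p\nmid x}x^{1-j}. \]
Since $p$ is odd, we also have $v_p(\xi-1)=v_p(\log\xi)$ for $\xi\in1+p\Z_p$.

\begin{lem}\label{staudt}
Let $j\ge3$ be odd. Then $v_p(I_j)=-1$ if $p-1$ divides $j-1$, and $v_p(I_j)\ge0$ otherwise. In particular $\gamma_j\ne0$ when $p=3$.
\end{lem}
\begin{proof}
Let $S_n$ be the sum in the definition of $I_j$. Modulo $p^n$ it is the sum of the values of the endomorphism $x\mapsto x^{1-j}$ of the cyclic group $(\Z/p^n)^\times$. For a generator $g$ we have $(g^{1-j}-1)S_n\equiv0 \pmod{p^n}$. If $p-1\nmid j-1$, the first factor is a unit, so $p^n\mid S_n$.

If $p-1\mid j-1$, the image of the endomorphism is the subgroup $1+p^a\Z/p^n\Z$ for some $1\le a\le n$. The elements of this subgroup add up to $p^{n-a}$ modulo $p^n$, and each is taken $(p-1)p^{a-1}$ times. Hence $S_n\equiv-p^{n-1}\pmod{p^n}$.
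\end{proof}

\begin{lem}\label{tail}
Let $j\ge s\ge3$ be odd integers and let $\nu\ge1$. Then
\[ v_p(\gamma_j)+j\nu\ \ge\ s\nu-v_p(C_s). \]
\end{lem}
\begin{proof}
It suffices to prove $-v_p(\gamma_j)\le j-s+v_p(C_s)$. If $j<p$, then $v_p(\gamma_j)\ge0$ by Lemma \ref{staudt}. Suppose that $j\ge p$. The same lemma gives $-v_p(\gamma_j)\le\lfloor\log_pj\rfloor+1$, where $\log_p$ is the real logarithm to base $p$. If $p\le s$, this is at most
\[ (j-s)+\lfloor\log_ps\rfloor+1\le(j-s)+2\lfloor\log_ps\rfloor=j-s+v_p(C_s). \]
If $p>s$, then $p\ge s+2$ because both are odd, and $\lfloor\log_pj\rfloor+1\le(j-p)+2\le j-s$.
\end{proof}

For a positive integer $x$, let $x!!$ be the product of the integers $i$ with $0<i\le x$ and $i\equiv x\pmod2$.

\begin{lem}\label{double}
Let $x\ge1$, and let $\epsilon\in\{0,1\}$ satisfy $\epsilon\equiv x\pmod 2$. Then
\[ \frac{(px)!!}{x!!}=p^{(x+\epsilon)/2}\;2^{(p-1)x/2}\;(-1)^{(px-\epsilon)/2}\;
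\frac{\Gamma_p(px/2)}{\Gamma_p(\epsilon/2)} . \]
In particular $(pn)!/n!=(-p)^n\,\Gamma_p(pn)$ for $n\ge1$.
\end{lem}
\begin{proof}
The factors of $(px)!!$ that are divisible by $p$ have product $p^{(x+\epsilon)/2}\,x!!$. There are $(p-1)x/2$ other factors. Let $\Pi$ be their product. Applying \eqref{feq} at the $(px-\epsilon)/2$ points $i/2$ with $i=\epsilon,\epsilon+2,\dots,px-2$, we obtain
\[ \Gamma_p(px/2)=(-1)^{(px-\epsilon)/2}\;2^{-(p-1)x/2}\;\Pi\;\Gamma_p(\epsilon/2). \]
This is the first formula. The second is the case $x=2n$.
\end{proof}

\section{Quotients of double factorials}\label{quot}

\subsection{Setting}

For a finite formal sum $e=\sum_{a\ge1}e_a[a]$ with integer coefficients, we define the \emph{power sums}
\[ \sigma_j(e):=\sum_ae_a\,a^j . \]
Let $\cE$ be the group of those $e$ with $\sigma_1(e)=0$. For $e\in\cE$, the number $\delta(e):=\frac12\sum_{a\text{ odd}}e_a$ is an integer. For \emph{odd} $m\ge1$ we put
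\begin{equation}\label{defu}
u_e(m):=\big(\chi(m)\,m\big)^{-\delta(e)}\prod_a\big((am)!!\big)^{e_a}\ \in\Q^\times .
\end{equation}
Note that $u_{e+e'}=u_e\,u_{e'}$. If $e\ne0$, the term with the largest $a$ dominates $\sigma_j(e)$ for large $j$. We may therefore define
\[ s(e):=\min\{\,j\ge3 \text{ odd} : \sigma_j(e)\ne0\,\}. \]

\subsection{The order of a quotient}

\begin{thm}\label{order}
Let $e\in\cE$ be nonzero, and put $s:=s(e)$.
\begin{enumerate}
\item[{\rm(1)}] For every odd $n$ and every prime $p\mid n$,
\[ v_p\Big(\frac{u_e(n)}{u_e(n/p)}-1\Big)\ \ge\ s\,v_p(n)-v_p(C_s). \]
\item[{\rm(2)}] The number $v_3\big(u_e(3^r)-u_e(3^{r-1})\big)-sr$ is finite and independent of $r$ for large $r$.
\end{enumerate}
\end{thm}

The proof rests on the following formula, which is used again in \S\ref{sums}.

\begin{prop}\label{frob}
Let $e\in\cE$, let $n$ be odd, and let $p\mid n$. Then
\[ \frac{u_e(n)}{u_e(n/p)}=\prod_a\Gamma_p(an/2)^{e_a}. \]
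Consequently this ratio lies in $1+p\Z_p$, and
\begin{equation}\label{logu}
\log\frac{u_e(n)}{u_e(n/p)}=\sum_{j\ge3,\ j\text{ \rm odd}}\gamma_j\,\sigma_j(e)\,(n/2)^j .
\end{equation}
\end{prop}
\begin{proof}
Apply Lemma \ref{double} to $x=an/p$, which has the same parity as $a$. Raise the result to the power $e_a$ and multiply over all $a$. Write $\delta=\delta(e)$. Since $\sigma_1(e)=0$, the total exponents of $p$, $2$ and $-1$ are $\delta$, $0$ and $-\delta$. The denominators contribute $\Gamma_p(1/2)^{-2\delta}=(-\chi(p))^{\delta}$. Therefore
\[ \prod_a\left(\frac{(an)!!}{(an/p)!!}\right)^{e_a}
=\big(\chi(p)\,p\big)^{\delta}\prod_a\Gamma_p(an/2)^{e_a}. \]
The first factor on the right is cancelled by the normalization in \eqref{defu}. The formula \eqref{logu} follows from \eqref{expansion} and $\sigma_1(e)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Only terms with $j\ge s$ occur in \eqref{logu}. Hence (1) follows from Lemma \ref{tail} with $\nu=v_p(n)$.

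For (2), take $p=3$ and $n=3^r$. By Lemma \ref{staudt}, the term $j=s$ of \eqref{logu} has the finite valuation $sr+v_3(\gamma_s\sigma_s(e))$. By Lemma \ref{tail}, all later terms have valuation at least $(s+2)r-v_3(C_{s+2})$. So the term $j=s$ dominates for large $r$. Finally $v_3(u_e(3^{r-1}))=v_3(u_e(1))$, because the ratios in Proposition \ref{frob} are units.
\end{proof}

\subsection{Integral factorial ratios}

The next statement explains why ordinary factorials do not suffice. It is not needed in the later proofs.

\begin{cor}\label{landau}
Let $e\in\cE$ be nonzero, and suppose that $A_n:=\prod_a(an)!^{e_a}$ is an integer for every $n\ge1$. Then $\sigma_j(e)>0$ for all $j\ge2$, and no nonzero multiple of $(A_n)$ satisfies the Gauss congruences of order $4$.
\end{cor}
\begin{proof}
By Landau's criterion \cite{La}, integrality implies that $\Delta(x):=\sum_ae_a\lfloor ax\rfloor$ is nonnegative for $x\ge0$. This step function is not zero, since it jumps at $1/a$ for the largest $a$ with $e_a\neq 0$. Hence
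\[ \frac{\zeta(j)}{j}\,\sigma_j(e)=\int_0^\infty\Delta(x)\,\frac{dx}{x^{j+1}}>0 . \]
For odd $m$ we have $A_m=u_{e'}(m)$ with $e'=\sum_ae_a[2a]$, and $s(e')=3$. Now apply Theorem \ref{order}\,(2).
\end{proof}

\section{Construction of integral quotients}\label{constr}

\subsection{Elementary quotients}

We define elements of $\cE$ by
\[ b_k:=(-1)^k\big([2k]-2[k]\big)\quad(k\ge1),\qquad z:=[6]+[1]-[3]-2[2]. \]
The power sums of $b_k$ alternate in sign with $k$:
\begin{equation}\label{sigmab}
\sigma_j(b_k)=(-1)^k\,(2^j-2)\,k^j .
\end{equation}
From $(2n)!!=2^nn!$ and $(2n+1)!!=(2n+1)!/(2^nn!)$ we find, for odd $m$,
\begin{align}
u_{b_k}(m)&=\binom{km}{km/2}&&(k\text{ even}),\label{even}\\
u_{b_k}(m)&=2k\,\chi(m)\,4^{-km}\binom{km-1}{(km-1)/2}&&(k\text{ odd}),\label{odd}\\
u_z(m)&=4^m\binom{(3m-1)/2}{m}.\label{zblock}
\end{align}
The quotients \eqref{odd} supply negative power sums, at the cost of denominators at $2$. The quotient \eqref{zblock} will clear those denominators.

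\begin{defn}
An element $e\in\cE$ is \emph{admissible} if $e=Nz+\sum_kn_kb_k$ with even integers $N>0$ and $n_k\ge0$ such that $\sum_kk\,n_k\le N$.
\end{defn}

Positive integer multiples of admissible elements are admissible.

\begin{lem}\label{admissible}
Let $e$ be admissible.
\begin{enumerate}
\item[{\rm(1)}] $u_e(m)$ is a positive integer for every odd $m$.
\item[{\rm(2)}] $u_e(m+2)\ge3\,u_e(m)$.
\item[{\rm(3)}] $u_e(m)\sim c\,\rho^m m^{-d}$ as $m\to\infty$, where $c>0$, $\rho>1$, and $d$ is a positive integer.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{even}--\eqref{zblock}, $u_e(m)$ is the product of a positive integer constant, the power $4^{N'm}$ with $N':=N-\sum_{k\text{ odd}}kn_k\ge0$, and $N+\sum_kn_k$ binomial coefficients. This gives (1).

All these factors are nondecreasing in $m$. For $m=2i+1$, the binomial coefficient in \eqref{zblock} is $\binom{3i+1}{i}$, and $\binom{3i+4}{i+1}\ge3\binom{3i+1}{i}$ by Vandermonde's convolution. This gives (2).

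Stirling's formula gives (3) with $2d=N+\sum_kn_k$, and $\rho>1$ by (2).
\end{proof}

\subsection{Prescribing the power sums}

\begin{prop}\label{key}
Let $s\ge3$ be odd, put $J:=\{3,5,\dots,s\}$, and let $(w_j)_{j\in J}$ be rational numbers. Then there are an integer $M\ge1$ and an admissible $e$ such that
\[ \sigma_j(e)=M\,w_j\qquad\text{for all } j\in J . \]
\end{prop}

The idea is to use $b_k$ with large $k$. Its power sums are at least of size $k^3$, while the exponent of its denominator is only linear in $k$.

\begin{proof}
Put $w'_j:=(w_j-\sigma_j(z))/(2^j-2)$. It is enough to find finitely many rational numbers $x_k\ge0$ with
\begin{equation}\label{lp}
\sum_k(-1)^kx_k\,k^j=w'_j\quad(j\in J),\qquad\sum_kk\,x_k\le1 .
\end{equation}
Indeed, let $M$ be twice a common denominator of the $x_k$. Then $e:=M(z+\sum_kx_kb_k)$ is admissible, and $\sigma_j(e)=Mw_j$ by \eqref{sigmab}.

Put $h:=\#J$ and $\mathbf v(\xi):=(\xi^j)_{j\in J}\in\R^J$. We give $\R^J$ its Euclidean structure. The vectors $\mathbf v(1),\dots,\mathbf v(h)$ form a basis, because their determinant is $h!^3$ times the Vandermonde determinant of $1^2,\dots,h^2$. So there is $c>0$ such that
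\[ \max_{1\le i\le h}|\langle\phi,\mathbf v(i)\rangle|\ge2c
\qquad\text{for every unit vector }\phi . \]
Let $K$ be an even integer, so large that $\|\mathbf v(i+1/K)-\mathbf v(i)\|\le c$ for $1\le i\le h$. Let $P$ be the convex hull of the $2h$ rational points
\[ (-1)^k\,\mathbf v(k/K),\qquad k\in\{\,iK,\ iK+1 : 1\le i\le h\,\}. \]
These are the points $\mathbf v(i)$ and $-\mathbf v(i+1/K)$. For every unit vector $\phi$, the maximum of $\langle\phi,\cdot\rangle$ on $P$ is at least $c$. Hence $P$ contains the closed ball of radius $c$ about the origin.

Now consider the rational vector
\[ \mathbf w_K:=(hK+1)\,\big(w'_jK^{-j}\big)_{j\in J}. \]
Since $j\ge3$, its norm is $O(K^{-2})$. It therefore lies in $P$ for large $K$. A rational point of $P$ is a convex combination of the $2h$ given points with rational coefficients, say
\[ \mathbf w_K=\sum_ky_k\,(-1)^k\,\mathbf v(k/K),\qquad y_k\ge0,\quad\sum_ky_k=1 . \]
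All the indices $k$ are at most $hK+1$, so the numbers $x_k:=y_k/(hK+1)$ satisfy \eqref{lp}.
\end{proof}

\section{Main result on binomial sums}\label{sums}

\subsection{A criterion for the congruences}

Let $M\ge1$ be an integer. Take finitely many elements $e^{(i)}\in\cE$ and linear forms
\[ \ell_i(x,y)=\alpha_ix+\beta_iy,\qquad
\alpha_i,\beta_i\in\Z_{\ge0},\quad\alpha_i+\beta_i\text{ odd}. \]
If $x$ and $y$ are odd positive integers, then so is $\ell_i(x,y)$. We put
\begin{equation}\label{defS}
U(x,y):=\binom{x+y}{x}^{M}\prod_iu_{e^{(i)}}\big(\ell_i(x,y)\big),\qquad
S_n:=\sum_{\substack{x+y=2n\\ x,y>0\text{ odd}}}U(x,y).
\end{equation}
The role of the power sums is now played by the binary forms
\[ \Sigma_j(x,y):=2^jM\big((x+y)^j-x^j-y^j\big)+\sum_i\sigma_j(e^{(i)})\,\ell_i(x,y)^j
\ \in\Z[x,y]. \]

\begin{prop}\label{criterion}
Let $s\ge3$ be odd. Assume that $M\ge s$ and that $\Sigma_j=0$ for all odd $j$ with $3\le j<s$. Let $p$ be a prime such that all values of all the $u_{e^{(i)}}$ are $p$-integral. Then
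\[ v_p(S_n-S_{n/p})\ \ge\ s\,v_p(n)-v_p(C_s)\qquad\text{whenever } p\mid n . \]
\end{prop}
\begin{proof}
Put $r:=v_p(n)$. Both $x\binom{x+y}x$ and $y\binom{x+y}x$ are divisible by $x+y$. Since $M\ge s$, it follows that
\begin{equation}\label{divU}
v_p\big(U(x,y)\big)\ \ge\ s\big(v_p(x+y)-\min\{v_p(x),v_p(y)\}\big)
\end{equation}
for all odd $x,y>0$. If $p=2$, this shows that both $S_n$ and $S_{n/2}$ have valuation at least $sr$, and we are done.

Let $p$ be odd, and let $(x,y)$ be an index in the sum $S_n$. Put $\nu:=\min\{v_p(x),v_p(y)\}$, so that $0\le\nu\le r$. If $\nu=0$, then $v_p(U(x,y))\ge sr$ by \eqref{divU}. The indices with $\nu\ge1$ correspond bijectively to the indices of $S_{n/p}$ under $(x,y)\mapsto(x/p,y/p)$. It thus suffices to prove
\begin{equation}\label{termwise}
v_p\big(U(x,y)-U(x/p,y/p)\big)\ge sr-v_p(C_s)\qquad(\nu\ge1).
\end{equation}
By Lemma \ref{double},
\[ \binom{x+y}{x}\Big/\binom{(x+y)/p}{x/p}=\frac{\Gamma_p(x+y)}{\Gamma_p(x)\,\Gamma_p(y)} . \]
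Together with Proposition \ref{frob} and \eqref{expansion}, this shows that the ratio $\xi:=U(x,y)/U(x/p,y/p)$ lies in $1+p\Z_p$ and that
\[ \log\xi=\sum_{j\ge3,\ j\text{ odd}}\gamma_j\,2^{-j}\,\Sigma_j(x,y). \]
The terms with $j<s$ vanish by assumption. The form $\Sigma_j$ has degree $j$ and integer coefficients, so $v_p(\Sigma_j(x,y))\ge j\nu$. Lemma \ref{tail} now gives
\[ v_p(\xi-1)\ge s\nu-v_p(C_s). \]
On the other hand, \eqref{divU} gives
\[ v_p\big(U(x/p,y/p)\big)\ge s\big((r-1)-(\nu-1)\big)=s(r-\nu). \]
Adding these two inequalities proves \eqref{termwise}.
\end{proof}

\subsection{Main theorem}

Recall that the diagonal of a power series $\sum c_{n_1,\dots,n_d}\,t_1^{n_1}\cdots t_d^{n_d}$ is $\sum c_{n,\dots,n}\,t^n$.

\begin{thm}\label{main}
For every $s\ge1$ there is a sequence $(A_n)_{n\ge1}$ of positive integers with the following properties.
\begin{enumerate}
\item[{\rm(1)}] $A_{mp^r}\equiv A_{mp^{r-1}}\pmod{p^{sr}}$ for all primes $p$ and all $m,r\ge1$.
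\item[{\rm(2)}] $n^{-s}\sum_{d\mid n}\mu(n/d)A_d$ is a positive integer for every $n$.
\item[{\rm(3)}] There are a positive integer $C$ and finitely many affine forms $L,P_i,Q_i$ in $(n,k)$, with integer coefficients, such that
\[ A_n=C\sum_{k=0}^{n-1}4^{L(n,k)}\prod_i\binom{P_i(n,k)}{Q_i(n,k)} . \]
\item[{\rm(4)}] The series $\sum A_nt^n$ is the diagonal of a rational function. It is holonomic, and it is not rational.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{main}}

After increasing $s$, we may assume that $s$ is odd and at least $3$.

\medskip\noindent
\textbf{Step 1: the construction.}
Put $\ell_i:=x+2iy$ for $0\le i\le s$. For $j\le s$, the powers $\ell_0^j,\dots,\ell_j^j$ form a basis of the binary forms of degree $j$ over $\Q$, by the Vandermonde determinant. So there are rational numbers $w_{ij}$ with
\[ 2^j\big((x+y)^j-x^j-y^j\big)+\sum_{i=0}^sw_{ij}\,\ell_i^j=0\qquad(j=3,5,\dots,s). \]
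For each $i$, Proposition \ref{key} gives an integer $M_i\ge1$ and an admissible $e^{(i)}$ with $\sigma_j(e^{(i)})=M_iw_{ij}$ for these $j$. Replacing the $e^{(i)}$ by multiples, we may assume that all the $M_i$ are equal to one integer $M\ge s$. Then $\Sigma_j=0$ for $j=3,5,\dots,s$. With $S_n$ as in \eqref{defS}, we put
\[ A_n:=C_s\,S_n . \]
These are positive integers by Lemma \ref{admissible}\,(1). Proposition \ref{criterion} applies at every prime and gives (1).

\medskip\noindent
\textbf{Step 2: positivity.}
Replacing $x$ by $x+2$ increases $\binom{x+y}x$ and adds $2$ to each $\ell_i$. By Lemma \ref{admissible}\,(2) we get $U(x+2,y)\ge3U(x,y)$, and hence $A_{n+1}\ge3A_n$. Therefore
\[ \sum_{d\mid n}\mu(n/d)A_d\ \ge\ A_n-\sum_{d<n}A_d\ >\ 0 . \]
Together with Lemma \ref{lambert}, this proves (2).

\medskip\noindent
\textbf{Step 3: holonomicity.}
Put $x=2k+1$ and $y=2n-2k-1$. Then $(\ell_i-1)/2$ is an affine form in $(n,k)$ with integer coefficients. So (3) follows from \eqref{even}--\eqref{zblock}, the signs $\chi$ occurring with even exponents. The generating series of any such binomial sum is the diagonal of a rational power series \cite{BLS}, and such a diagonal is holonomic \cite{Li}.

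\medskip\noindent
\textbf{Step 4: irrationality.}
By Lemma \ref{admissible}\,(3), there are real numbers $\alpha,\beta>0$ and positive integers $d_i$ such that the ratio of $U(x,y)$ to
\[ \left(\binom{x+y}{x}\alpha^x\beta^y\right)^{M}\prod_i\ell_i(x,y)^{-d_i} \]
stays between two positive constants. Consider the binomial distribution
\[ \pi_n(x):=\binom{2n}{x}\frac{\alpha^x\beta^{2n-x}}{(\alpha+\beta)^{2n}}\qquad(0\le x\le2n). \]
Its largest value is $O(n^{-1/2})$, and its total mass on the odd $x$ tends to $1/2$. Put $R:=(\alpha+\beta)^{2M}$. Since $1\le\ell_i(x,y)\le4sn$, there is a constant $B$ such that, for large $n$,
\[ n^{-B}\ \le\ A_nR^{-n}\ \le\ B\,n^{-(M-1)/2}. \]
Thus $\sum A_nt^n$ has radius of convergence $1/R$, and $A_nR^{-n}\to0$. The second fact excludes a pole on the circle of convergence, so the series is not rational. This proves (4) and finishes the proof. \qed

\section{Application to hypergeometric series}\label{appl}

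\subsection{Hypergeometric series of prescribed order}

\begin{thm}\label{hyper}
Let $s\ge3$ be odd. There is a series $f=\sum A_nt^n\in\Z[[t]]$ of the form
\[ f(t)=A_1\,t\cdot{}_{q+1}F_q(1,\lambda_1,\dots,\lambda_q;\,
\kappa_1,\dots,\kappa_q;\,ct^2),\qquad\lambda_i,\kappa_i,c\in\Q, \]
with the following properties.
\begin{enumerate}
\item[{\rm(1)}] $(A_n)$ satisfies the Gauss congruences of order $s$, and no nonzero multiple of it satisfies those of order $s+1$.
\item[{\rm(2)}] $f$ is transcendental over $\C(t)$.
\end{enumerate}
For each $s$ there are infinitely many such series that are linearly independent over $\C(t)$.
\end{thm}
\begin{proof}
Proposition \ref{key} with $(w_j)=(0,\dots,0,1)$ gives an admissible $e$ with $s(e)=s$. Put
\[ A_n:=2^sC_s\,u_e(n)\quad(n\text{ odd}),\qquad A_n:=0\quad(n\text{ even}). \]
The ratio
\[ \frac{u_e(m+2)}{u_e(m)}=\Big(\frac{-m}{m+2}\Big)^{\delta(e)}\prod_a\prod_{i=1}^a(am+2i)^{e_a} \]
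is a rational function of $m$ of degree $\sigma_1(e)=0$. Its zeros and poles are rational and nonpositive. Hence $f$ has the stated form.

The condition \eqref{gauss} at odd primes follows from Theorem \ref{order}\,(1). At $p=2$ it only asks that $2^s\mid A_m$ for odd $m$. The second half of (1) follows from Theorem \ref{order}\,(2).

Let $\rho$ and $d$ be as in Lemma \ref{admissible}\,(3). As $t$ increases to $1/\rho$, the series $(t\,\frac{d}{dt})^{d-1}f$ is asymptotic to a positive multiple of $-\log(1-\rho t)$. So $f$ has no Puiseux expansion at $1/\rho$, which proves (2).

Finally, let $f_l$ be the series attached to $le$ for $l\ge1$. It is not meromorphic at $\rho^{-l}$, whereas $f_1,\dots,f_{l-1}$ are holomorphic there. Hence the $f_l$ are linearly independent over $\C(t)$.
\end{proof}

\subsection{Examples}

\subsubsection{Example 1}

If powers of $2$ are allowed in the denominators, there is a closed formula for every odd $s\ge3$. Take $e=\sum_{k=1}^s\binom sk b_k$. The sum $\sum_k(-1)^k\binom skk^j$ vanishes for $1\le j<s$ and not for $j=s$, so $s(e)=s$. By Theorem \ref{order}\,(1), the numbers
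\[ A_m=\prod_{\substack{1\le k\le s\\ k\text{ even}}}\binom{km}{km/2}^{\binom sk}
\prod_{\substack{1\le k\le s\\ k\text{ odd}}}
\left(4^{-km}\binom{km-1}{(km-1)/2}\right)^{\binom sk} \]
satisfy $A_{mp^r}\equiv A_{mp^{r-1}}\pmod{p^{sr}}$ for all odd $m$ and all primes $p>s$.

For $s=5$ the smaller element $8b_1+b_2$ also works. Its first congruence is
\[ \binom{2p-1}{p-1}\binom{p-1}{(p-1)/2}^{8}\equiv4^{8(p-1)}\pmod{p^5}\qquad(p\ge7). \]
Here the errors of order $p^3$ in the congruences of Wolstenholme and Morley cancel. For $p=7$, both sides are $-2911$ modulo $7^5$.

\subsubsection{Example 2}

Put $g:=[6]-[4]-[2]$, so that $u_g(m)=\binom{3m}m$. The element $e=b_7+11z+g$ has
\[ \sigma_3(e)=-2058+11\cdot174+144=0 . \]
Hence the integers
\[ A_m:=\frac{u_e(m)}{14}
=\chi(m)\,256^m\binom{7m-1}{(7m-1)/2}\binom{(3m-1)/2}{m}^{11}\binom{3m}{m} \]
satisfy $A_{mp^r}\equiv A_{mp^{r-1}}\pmod{p^{5r}}$ for all odd $m$ and all $p\ge7$. For instance, $A_7\equiv A_1=15360\pmod{7^5}$.

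\subsubsection{Example 3}

In \eqref{defS} take $M=9$. Attach $2b_1$ to each of the forms $2x+y$ and $x+2y$, and attach $6b_1+g$ to each of the forms $x$ and $y$. Then
\[ \Sigma_3=216\,xy(x+y)-12\big((2x+y)^3+(x+2y)^3\big)+108\,(x^3+y^3)=0 . \]
Up to a constant power of $2$, the sum $S_n$ is
\[ A_n=2^{-48n}\sum_{k=0}^{n-1}\binom{2n}{2k+1}^9\,T_n(k)\,T_n(n-1-k), \]
where
\[ T_n(k):=\binom{2n+2k}{n+k}^2\binom{2k}{k}^6\binom{6k+3}{2k+1}. \]
By Proposition \ref{criterion}, $A_{mp^r}\equiv A_{mp^{r-1}}\pmod{p^{5r}}$ for all $m,r\ge1$ and all $p\ge7$.

\end{document}
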